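\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}

\title{Subordination of discrete snakes with arbitrary steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The records of a random walk indexed by a critical Bienaymé tree form a new Bienaymé tree. Aurillard and Mourichoux proved that if the initial offspring law $\mu$ is attracted to an $\alpha$-stable law, and if the steps are centered, upward skip-free and light-tailed, then the new offspring law $\nu$ is attracted to an $\frac{\alpha+1}{2}$-stable law. We treat arbitrary real steps. For every $\mu$ and every step law, we determine $G_\nu(1-s)-(1-s)$ up to a factor $2$. For steps in any stable domain of attraction, with positivity parameter $\rho>0$, we show that $\nu$ is attracted to a stable law of index $1+\rho(\alpha-1)$, and we prove the converse for centered skip-free steps. The index $\frac{\alpha+1}{2}$ holds for all centered steps of finite variance and for all symmetric steps. For symmetric steps without atoms we compute $\nu$ exactly and find that it does not depend on the step law, which extends Sparre Andersen's theorem to Bienaymé trees. Finally, for every $\rho\in(0,1)$, we show that Spitzer's condition alone does not put $\nu$ in a domain of attraction.
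\end{abstract}

\section{Introduction}

Attach independent real random variables with a common law $\theta$ to the edges of a finite plane tree, and let $W(\bu)$ be the sum of those lying between the root and the vertex $\bu$. The function $W$ is a tree-indexed walk, or discrete snake. Call a vertex a \emph{record} if its label is strictly larger than the labels of all its strict ancestors; the root is a record. Joining every other record to the last record among its strict ancestors produces a plane tree $S=S(W)$, the \emph{subordinate tree}. We give length one to all its edges. This operation was introduced for continuum trees by Le Gall \cite{LG}, who showed that it turns the Brownian snake into a $\frac32$-stable tree (see \cite{RR} for extensions). Its discrete version is due to Aurillard \& Mourichoux \cite{AM}.

The following notation is in force throughout.
\begin{itemize}
\item $\mu$ is an offspring law with mean at most $1$ and $0<\mu(0)<1$, and $W$ is indexed by a $\mu$-Bienaymé tree $T$. For an offspring law $\pi$ with generating function $G_\pi$ we put $\psi_\pi(s)=G_\pi(1-s)-(1-s)$, and
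\[
\psi=\psi_\mu,\qquad \varphi(s)=\frac{\psi(s)}s,\qquad \Psi(s)=\int_0^s\psi(t)\dd t .
\]
\item For $\beta\in(1,2]$, $\pi\in\dom(\beta)$ means that $\pi$ has mean $1$ and is attracted to a $\beta$-stable law. Equivalently, $\psi_\pi$ is regularly varying of index $\beta$, or \emph{$\beta$-varying}, at $0$ (see \cite[Section 2.4]{AM}).
\item $\theta$ is any law on $\R$, $J$ has law $\theta$, and $(X_n)$ is the ordinary random walk with steps $\theta$ and $X_0=0$. We set
\[
\tau=\inf\{n\ge1:X_n>0\},\qquad \kappa(q)=1-\E\bigl[(1-q)^\tau\bigr],\quad q\in(0,1).
\]
\end{itemize}

By the branching property at the first records, $S$ is a Bienaymé tree \cite[Section 1.2]{AM}. Its offspring law $\nu$ is the law of the number of vertices that have a positive label and no strict ancestor with a positive label. The main theorem of \cite{AM} assumes that $\mu\in\dom(\alpha)$, that $\theta$ is centered and carried by $\{\dots,-1,0,1\}$, and that
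\begin{equation}\label{eq:AMtail}
\P(|J|\ge n)=o\bigl(n^{-2}\,\P(T\text{ has height at least }n^2)\bigr).
\end{equation}
The function on the right has index $-\frac{2\alpha}{\alpha-1}\le-4$. The conclusion is that $\nu\in\dom(\frac{\alpha+1}2)$, with
\begin{equation}\label{eq:AM}
\psi_\nu(s)\sim\frac2{\sigma_\theta}\sqrt{\frac{s\psi(s)}{\alpha+1}}\qquad(s\to0),
\end{equation}
where $\sigma_\theta^2$ is the variance of $\theta$. The proof identifies the height of $S$ with $\max W$ and estimates the tail of this maximum. The first step needs the skip-free assumption and the second needs \eqref{eq:AMtail}. Here we work directly with $\psi_\nu$, through fluctuation theory, and neither assumption is needed.

\subsection{A universal estimate and the stable regime}

Our first result has no hypothesis beyond the standing ones.

\begin{theorem}\label{thm:universal}
For every $\mu$, every $\theta$ and every $s\in(0,1)$,
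\[
\tfrac12\,s\,\kappa(\varphi(s))\le\psi_\nu(s)\le s\,\kappa(\varphi(s)).
\]
\end{theorem}

The function $\kappa$ is $\rho$-varying at $0$ under \emph{Spitzer's condition}
\begin{equation}\label{eq:spitzer}
\P(X_n>0)\longrightarrow\rho\in[0,1].
\end{equation}
If also $\mu\in\dom(\alpha)$, then $\psi_\nu$ is within a factor $2$ of a function of index $1+\rho(\alpha-1)$. The next theorem turns this into an asymptotic equivalence.

\begin{theorem}\label{thm:stable}
Let $\mu\in\dom(\alpha)$ and assume \eqref{eq:spitzer}. Then
\[
\psi_\nu(s)\sim C\,s\,\kappa(\varphi(s))\qquad(s\to0)
\]
in each of the following cases.
\begin{enumerate}[(i)]
\item $\rho\in\{0,1\}$. Then $C=1$.
\item $\theta\ne\delta_0$ is symmetric. Then $\rho=\frac12$ and $C=\sqrt{2/(\alpha+1)}$.
\item $\rho\in(0,1)$ and $\theta$ is attracted to a stable law of index $\gamma\in(0,2]$. Then $C\in[\alpha^{\rho-1},1]$ depends only on $(\alpha,\gamma,\rho)$ and is given by \eqref{eq:C} below. If $\rho=\frac12$, then $C=\sqrt{2/(\alpha+1)}$. If $\rho=1/\gamma$, then
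\[
C=\zeta\left(\frac{\Gamma(\zeta)}{\Gamma(\zeta+\gamma)}\right)^{1/\gamma},\qquad\zeta=\frac\gamma{\alpha-1}.
\]
\end{enumerate}
In all these cases, if $\rho>0$, then $\nu\in\dom\bigl(1+\rho(\alpha-1)\bigr)$.
\end{theorem}

So the index of the subordinate tree depends on the steps only through $\rho$, and every index in $(1,\alpha]$ occurs.

\subsection{Symmetric steps and steps of finite variance}

For these two classes of steps, regular variation of $\psi$ is not needed.

\begin{theorem}\label{thm:sqrt}
\begin{enumerate}[(i)]
\item Let $\theta$ be symmetric and without atoms. For $s\in(0,1)$, let $t$ be the unique solution of $t+\sqrt{2\Psi(t)}=s$. Then
\[
\psi_\nu(s)=\psi(t)+\sqrt{2\Psi(t)}.
\]
Moreover, the joint law of $S$ and of the size of $T$ is the same for all such $\theta$.
\item Let $\mu$ be critical, and let $\theta\neq\delta_0$ be either symmetric, or centered with finite variance. Then, as $s\to0$,
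\[
\psi_\nu(s)\sim c_\theta\sqrt{2\Psi(s)},\qquad c_\theta=\exp\Bigl(\sum_{n\ge1}\frac{\frac12-\P(X_n>0)}n\Bigr)\in(0,\infty).
\]
In the finite variance case, $c_\theta=\sqrt2\,\E[X_\tau]/\sigma_\theta$. In both cases, $\nu\in\dom(\beta)$ if and only if $\beta\le\frac32$ and $\mu\in\dom(2\beta-1)$.
\end{enumerate}
\end{theorem}

When $\mu(0)=q$ and $\mu(1)=1-q$, the tree is a path, and (i) is Sparre Andersen's identity $\kappa(q)=\sqrt q$ \cite[XII.7]{Feller}. For skip-free steps $X_\tau=1$, so (ii) gives \eqref{eq:AM} with \eqref{eq:AMtail} replaced by a second moment.

If $\mu$ has finite variance $\sigma_\mu^2$ as well, then (ii) and \cite[Theorem 8.1.6]{BGT} give
\[
\nu([n,\infty))\sim\frac{\sigma_\mu\,\E[X_\tau]}{\sigma_\theta\sqrt{6\pi}}\;n^{-3/2}.
\]
The exponent and the factor $\sigma_\mu/\sqrt{6\pi}$ are those found by Lalley \& Zheng \cite{LZ} for the number of particles of a critical branching Brownian motion absorbed at a barrier. For Brownian motion, $\sqrt\Psi$ comes from the first integral of the differential equation $\frac12u''=\psi(u)$. This function also governs the snake limit theorems of Duquesne \& Rebei \cite{DR}, who use discrete exit processes to estimate the maximum when the jumps are bounded.

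Our substitute for the first integral is a quadratic identity. Its linear version underlies the ``$\sqrt\varepsilon$ law'' of radiative transfer, and was used by Frisch \& Frisch \cite{FF75,FF95} to derive Sparre Andersen's theorem. It is also akin to the Hamiltonian identities for nonlocal equations, see \cite{CSM}.

\subsection{Sharpness of the assumptions}

In the skip-free setting of \cite{AM}, the hypothesis of Theorem~\ref{thm:stable}(iii) is necessary.

\begin{theorem}\label{thm:converse}
Let $\mu\in\dom(\alpha)$ and $\gamma\in(1,2]$, and let $\theta\ne\delta_0$ be centered and carried by $\{\dots,-1,0,1\}$. Then $\nu\in\dom(1+\frac{\alpha-1}\gamma)$ if and only if $\theta$ is attracted to a $\gamma$-stable law.
\end{theorem}

In particular, the exact replacement for \eqref{eq:AMtail} is the slow variation of $\E[J^2;|J|\le x]$.

For general steps, Theorems~\ref{thm:universal} and~\ref{thm:stable} suggest that Spitzer's condition should always give $\nu\in\dom(1+\rho(\alpha-1))$. This is false for every $\rho\in(0,1)$.

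\begin{theorem}\label{thm:counter}
For every $\alpha\in(1,2]$, $\mu\in\dom(\alpha)$ and $\rho\in(0,1)$, there is a law $\theta$ on $\Z$ that satisfies \eqref{eq:spitzer} and for which $\psi_\nu$ is not regularly varying.
\end{theorem}

Under \eqref{eq:spitzer} alone, the bounded ratio $\psi_\nu(s)/(s\kappa(\varphi(s)))$ may therefore fail to converge. The laws we construct have no first moment. We do not obtain a necessary and sufficient condition for $\nu\in\dom(\beta)$ that covers all $\theta$.

\subsection{Outline}

Section~\ref{sec:prelim} collects the tools and sets up an equation on the half-line for $\psi_\nu$. Theorem~\ref{thm:universal} is proved in Section~\ref{sec:universal}, Theorems~\ref{thm:sqrt} and~\ref{thm:stable} in Section~\ref{sec:asymp}, and the two sharpness results in Section~\ref{sec:sharp}. The facts we use on regular variation are listed in Appendix~\ref{sec:rv}.

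\section{Preliminaries}\label{sec:prelim}

\subsection{Offspring distributions}

The derivative $\psi'(s)=1-G_\mu'(1-s)$ is nonnegative, nondecreasing and concave on $[0,1]$, and it lies in $(0,1)$ for $s\in(0,1)$. Hence, for $s\in(0,1)$ and $z\in[0,1]$,
\begin{equation}\label{eq:concave}
\psi'(zs)\ge z\psi'(s),\qquad\varphi(s)\le\psi'(s)\le2\varphi(s),\qquad\Psi(s)\ge\tfrac16s^2\psi'(s).
\end{equation}
The function $\varphi$ is nondecreasing, and so is
\[
f(s):=s-\psi(s)=1-G_\mu(1-s).
\]
If $\mu$ is critical, then $\psi'(s)\to0$ as $s\to0$. If $\mu\in\dom(\alpha)$, then as $s\to0$,
\begin{equation}\label{eq:rvpsi}
\psi'(s)\sim\alpha\varphi(s),\qquad\Psi(s)\sim\frac{s^2\varphi(s)}{\alpha+1},\qquad\sup_{z\in[0,1]}\Bigl|\frac{\psi(zs)}{\psi(s)}-z^\alpha\Bigr|\to0.
\end{equation}

\subsection{Fluctuations of random walks}\label{sec:fluct}

Given $q\in(0,1)$, let $\be$ be independent of $X$ with $\P(\be=n)=q(1-q)^n$ for $n\ge0$. Put
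\[
M=\max_{0\le n\le\be}X_n,\qquad I=M-X_\be .
\]
We use four classical results.
\begin{itemize}
\item[(F1)] The variables $M$ and $I$ are independent, and $I$ has the law of $-\min_{n\le\be}X_n$. This is the Wiener--Hopf factorization \cite[XVIII.3]{Feller}, \cite{GP}.
\item[(F2)] $\kappa(q)=\exp\bigl(-\sum_{n\ge1}(1-q)^n\P(X_n>0)/n\bigr)$, see \cite[XII.7]{Feller}.
\item[(F3)] If $\theta$ is centered and $0<\sigma_\theta<\infty$, the series defining $c_\theta$ converges and $\E[X_\tau]=\sigma_\theta c_\theta/\sqrt2$, see \cite[XVIII.5]{Feller}.
\item[(F4)] If $J$ is not constant, then $\P(X_n=0)=O(n^{-1/2})$, see \cite[Chapter 2]{Petrov}.
\end{itemize}
By (F2), $\log\frac{\kappa(\lambda q)}{\kappa(q)}=\sum_n\P(X_n>0)\frac{(1-q)^n-(1-\lambda q)^n}n$. The weights in this sum have a common sign and total mass $\log\lambda$, and each tends to $0$ with $q$. This is why $\kappa$ is $\rho$-varying under \eqref{eq:spitzer}.

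We also have
\begin{equation}\label{eq:atoms}
q\le\kappa(q)=\P(M=0)=\max_x\P(M=x).
\end{equation}
Indeed $\tau\ge1$ and $\{M=0\}=\{\tau>\be\}$. The last equality follows from the Markov property at the first visit to $x$ and the lack of memory of $\be$.

\begin{lem}\label{lem:MI}
Assume that $\theta$ is attracted to a $\gamma$-stable law and that \eqref{eq:spitzer} holds with $\rho\in(0,1)$. There are $a(q)>0$ and a strictly $\gamma$-stable process $Y$ with $\P(Y_1>0)=\rho$ such that, as $q\to0$, the pair $(M,I)/a(q)$ converges in law to a pair $(M_*,I_*)$ of independent variables without atoms. Moreover $M_*$, $I_*$ and $M_*-I_*$ have the laws of $\sup_{[0,\mathcal E]}Y$, $-\inf_{[0,\mathcal E]}Y$ and $Y_{\mathcal E}$, where $\mathcal E$ is an independent standard exponential variable.
\end{lem}

\begin{proof}
Suppose that $(X_n-b_n)/a_n$ has the limiting distribution function $F$. Then $F(-b_n/a_n)\to1-\rho$. Since $F$ is continuous, and strictly increasing where $0<F<1$, the ratio $b_n/a_n$ converges. So $X_n/a_n$ converges in law, and its limit is strictly stable.

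Put $a(q)=a_{\lfloor1/q\rfloor}$. By Skorokhod's theorem \cite{Sk}, $(X_{\lfloor t/q\rfloor}/a(q))_{t\ge0}$ converges in law in the $J_1$ topology to the corresponding Lévy process $Y$. As $q\be\to\mathcal E$ in law, (F1) gives the convergence and the three laws.

By scaling, $\P(\sup_{[0,t]}Y>0)\ge\rho$ does not depend on $t$, so it equals $1$ by Blumenthal's law. Thus $M_*$, which has the law of $\mathcal E^{1/\gamma}\sup_{[0,1]}Y$, has no atoms. The same argument applies to $I_*$.
\end{proof}

\subsection{An equation on the half-line}\label{sec:halfline}

Write $Pg(x)=\E[g(x+J)]$. For $x\le0$, let $Z_x$ count the vertices $\bu$ with $x+W(\bu)>0$ that have no strict ancestor with this property. Thus $Z_0$ has law $\nu$. Fix $s\in(0,1)$ and set
\[
u(x)=\begin{cases}1-\E[(1-s)^{Z_x}]&\text{if }x\le0,\\ s&\text{if }x>0,\end{cases}
\qquad v=Pu,\qquad w=s-u.
\]
Then $\psi_\nu(s)=w(0)$.

\begin{lem}\label{lem:u}
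The function $u$ is nondecreasing and left-continuous, with values in $[0,s]$ and $u(-\infty)=0$. On $(-\infty,0]$ we have
\begin{equation}\label{eq:main}
u=f(v),\qquad\text{that is,}\qquad w=Pw+\psi(v).
\end{equation}
\end{lem}

\begin{proof}
Define $u_n$ like $u$, counting only vertices of generation at most $n$. Then $u_0=s\mathbf 1_{(0,\infty)}$, and decomposing at the root gives $u_{n+1}=f(Pu_n)$ on $(-\infty,0]$. Since $f$ is nondecreasing and $f(s)\le s$, each $u_n$ is nondecreasing with values in $[0,s]$. As $T$ is finite, $u_n\to u$, which gives the monotonicity, the bounds and \eqref{eq:main}. Finiteness of $T$ also shows that $Z_{x'}=Z_x$ for $x'<x$ close enough to $x$, and that $Z_x=0$ for $-x$ large enough.
\end{proof}

We shall compare \eqref{eq:main} with linear equations, which are solved by the next lemma.

\begin{lem}\label{lem:linear}
Let $q\in(0,1)$, and let $\omega$ be a bounded measurable function that vanishes on $(0,\infty)$. Put $g=\omega-(1-q)P\omega$ on $(-\infty,0]$. Then
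\[
\omega(x)=q^{-1}\,\E\bigl[g(x+M-I);\ x+M\le0\bigr],\qquad x\le0.
\]
In particular, $\inf g\le q\,\omega(0)/\kappa(q)\le\sup g$.
\end{lem}

\begin{proof}
Iterating the definition of $g$ gives $\omega(x)=\sum_{n\ge0}(1-q)^n\,\E[g(x+X_n);\,x+\max_{j\le n}X_j\le0]$, which is the formula. The bounds follow from $\P(M=0)=\kappa(q)$.
\end{proof}

\section{The universal estimate}\label{sec:universal}

The convex function $\psi$ lies below its chord on $[0,s]$ and above its tangents. Each comparison turns \eqref{eq:main} into a linear inequality.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Recall that $v=s-Pw\in[0,s]$. From $\psi(v)\le\varphi(s)v$ we get
\[
w\le(1-\varphi(s))Pw+s\varphi(s)\quad\text{on }(-\infty,0],
\]
and Lemma~\ref{lem:linear} gives the upper bound.

Now let $t\in(0,s]$. From $\psi(v)\ge\psi(t)+\psi'(t)(v-t)$ we get
\[
w\ge(1-\psi'(t))Pw+\psi(t)+\psi'(t)(s-t)\quad\text{on }(-\infty,0].
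\]
By Lemma~\ref{lem:linear},
\begin{equation}\label{eq:tangent}
\psi_\nu(s)\ge\Bigl(s-t+\frac{\psi(t)}{\psi'(t)}\Bigr)\kappa(\psi'(t)).
\end{equation}
The lower bound follows from the choice $t=s$, together with \eqref{eq:concave} and the monotonicity of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}(i)]
Only the lower bound is needed. If $\rho=1$, then $\kappa(q)/q$ is slowly varying. So for $t=s$ the right side of \eqref{eq:tangent} is equivalent to $\psi(s)\kappa(\varphi(s))/\varphi(s)=s\kappa(\varphi(s))$.

If $\rho=0$, take $t=\varepsilon s$. By \eqref{eq:concave} and the slow variation of $\kappa$,
\[
\psi_\nu(s)\ge(1-\varepsilon)s\kappa(\varepsilon\varphi(s))\sim(1-\varepsilon)s\kappa(\varphi(s)),
\]
and $\varepsilon\in(0,1)$ is arbitrary.
\end{proof}

\section{Exact asymptotics of the offspring distribution}\label{sec:asymp}

\subsection{The distribution-free formula (Theorem~\ref{thm:sqrt}(i))}

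We regard $u/s$ as a distribution function and compute one expectation in two ways.

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}(i)]
By Lemma~\ref{lem:u} we may take $A,A',J$ independent with $\P(A<x)=\P(A'<x)=u(x)/s$. Then $v(x)=s\P(A<x+J)$. The variable $A-A'-J$ is symmetric and has no atoms, so
\[
s\,\E[v(A')]=s^2/2.
\]

Since $\theta$ has no atoms, the nondecreasing function $v$ is continuous, and $v(-\infty)=0$. Put $t=v(0)\le s$. By \eqref{eq:main}, the measure $s\Law(A')$ equals $\mathrm d(f\circ v)$ on $(-\infty,0)$, and its remaining mass $s-f(t)$ sits at $0$. Therefore
\[
s\,\E[v(A')]=\int_0^tzf'(z)\dd z+t\bigl(s-f(t)\bigr)=st-\int_0^tf(z)\dd z=st-\frac{t^2}2+\Psi(t).
\]
Comparing the two expressions gives $(s-t)^2=2\Psi(t)$, so $s=t+\sqrt{2\Psi(t)}$. The right side is strictly increasing in $t$, so this determines $t$. Finally $\psi_\nu(s)=s-f(t)=\sqrt{2\Psi(t)}+\psi(t)$.

For the last assertion, let $|T|$ be the number of vertices. Fix $z\in(0,1)$ and put $c=\E[z^{|T|}]$. Since $c=zG_\mu(c)$, the formula $\mu_z(k)=zc^{k-1}\mu(k)$ defines an offspring law. For every finite tree $\mathbf t$,
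\[
\P_{\mu_z}(T=\mathbf t)=c^{-1}z^{|\mathbf t|}\,\P_\mu(T=\mathbf t).
\]
These probabilities add up to $1$, so $\mu_z$ has mean at most $1$ and the first part applies to it. Hence $\E_\mu[z^{|T|};S=\mathbf s]=c\,\P_{\mu_z}(S=\mathbf s)$ does not depend on $\theta$, for any $z$ and any tree $\mathbf s$.
\end{proof}

\subsection{Factorization of the equation}

For general steps we subtract from $\psi$ its slope at $s$ and apply (F1) to what remains. In the rest of Section~\ref{sec:asymp},
\[
q=\psi'(s),\qquad\Lambda_s(z)=z+\frac{\psi(s(1-z))}{sq},\quad z\in[0,1].
\]
The function $\Lambda_s$ is nondecreasing and $1$-Lipschitz, it maps $[0,1]$ into itself, and
\begin{equation}\label{eq:intLambda}
\Lambda_s(1)=1,\qquad\int_0^1\Lambda_s(z)\dd z=\frac12+\frac{\Psi(s)}{s^2q}.
\end{equation}
Put $h_s(r)=w(-r)/s$ for $r\in\R$. By Lemma~\ref{lem:u}, $h_s$ is the distribution function of a law on $[0,\infty)$. For $r\ge0$, define
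\[
k_s(r)=\Lambda_s\bigl(\E[h_s(r-J)]\bigr),\qquad y_s(r)=\E[k_s(r+I)].
\]
Both functions are nondecreasing and right-continuous, and tend to $1$ at infinity.

\begin{lem}\label{lem:factor}
For $r\ge0$,
\[
h_s(r)=\E[y_s(r-M);\,M\le r]\qquad\text{and}\qquad0\le\Lambda_s(h_s(r))-k_s(r)\le q.
\]
In particular, $\psi_\nu(s)=s\,\kappa(q)\,y_s(0)$.
\end{lem}

\begin{proof}
We have $\E[h_s(r-J)]=Pw(-r)/s=1-v(-r)/s$. By \eqref{eq:main}, at the point $-r$,
\[
w-(1-q)Pw=qPw+\psi(v)=qs\,k_s(r).
\]
Lemma~\ref{lem:linear} and the independence of $M$ and $I$ give the first identity. Its case $r=0$ is the formula for $\psi_\nu(s)$. The inequalities hold because $h_s(r)-\E[h_s(r-J)]=\psi(v(-r))/s\in[0,q]$.
\end{proof}

\subsection{The square-root law (Theorem~\ref{thm:sqrt}(ii))}

The computation that proved Theorem~\ref{thm:sqrt}(i) has an approximate version for all walks. The error is governed by the Kolmogorov distance
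\[
\delta(q)=\sup_r|\P(M\le r)-\P(I\le r)|.
\]

\begin{prop}\label{prop:energy}
For every $\mu$, $\theta$ and $s\in(0,1)$, with $q=\psi'(s)$,
\[
\left|\Bigl(\frac{\psi_\nu(s)}{s\kappa(q)}\Bigr)^2-\frac{2\Psi(s)}{s^2q}\right|\le2\delta(q)+4\kappa(q).
\]
Consequently, if $\mu$ is critical and $\delta(q)+\kappa(q)\to0$ as $q\to0$, then
\begin{equation}\label{eq:sqrtgeneral}
\psi_\nu(s)\sim\frac{\kappa(q)}{\sqrt q}\sqrt{2\Psi(s)}\qquad(s\to0).
\end{equation}
\end{prop}

\begin{proof}
Drop the index $s$ and write $\kappa=\kappa(q)$. Let $A\ge0$ be independent of $(M,I)$, with distribution function $y$ on $[0,\infty)$. By Lemma~\ref{lem:factor}, $h$ is the distribution function of $A+M$. By \eqref{eq:atoms}, all its jumps are at most $\kappa$. The same bound then holds for the jumps of $k$, and hence of $y$, on $(0,\infty)$. Let $V$ be uniform on $(0,1)$.

Realize $A+M$ as the $V$-quantile of $h$. Then $V\le h(A+M)\le V+\kappa$. Using Lemma~\ref{lem:factor}, the bound $q\le\kappa$ and \eqref{eq:intLambda}, we obtain
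\[
\Bigl|\E[k(A+M)]-\frac12-\frac{\Psi(s)}{s^2q}\Bigr|\le\kappa.
\]

Next realize $A$ as the $V$-quantile of $y$. Then $y(A)=y(0)$ if $V\le y(0)$, and $V\le y(A)\le V+\kappa$ otherwise. Since $\E[k(A+I)]=\E[y(A)]$, this gives
\[
\Bigl|\E[k(A+I)]-\frac{1+y(0)^2}2\Bigr|\le\kappa.
\]

Finally, $k$ is monotone with values in $[0,1]$, so $|\E[k(A+M)]-\E[k(A+I)]|\le\delta(q)$. The three bounds and $y(0)=\psi_\nu(s)/(s\kappa)$ prove the inequality. It implies \eqref{eq:sqrtgeneral} because $2\Psi(s)/(s^2q)\ge\frac13$ by \eqref{eq:concave}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}(ii)]
The series defining $c_\theta$ converges. In the finite variance case this is (F3), which also gives the second expression for $c_\theta$. In the symmetric case it follows from (F4), since $\frac12-\P(X_n>0)=\frac12\P(X_n=0)$. By (F2) and Abel's theorem, $\kappa(q)/\sqrt q\to c_\theta$.

In the symmetric case $\delta(q)=0$ by (F1). In the finite variance case, the process $Y$ of Lemma~\ref{lem:MI} is a Brownian motion. Then $M_*$ and $I_*$ have the same continuous distribution function, so $\delta(q)\to0$. The asymptotic now follows from \eqref{eq:sqrtgeneral}.

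It shows that $\psi_\nu$ is $\beta$-varying if and only if $\Psi$ is $2\beta$-varying, that is, if and only if $\psi$ is $(2\beta-1)$-varying. This forces $2\beta-1\le2$, because $\psi(s)\ge\psi'(1)s^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}(ii)]
By (F4), $\rho=\frac12$, and we have just seen that \eqref{eq:sqrtgeneral} holds. The function $\kappa(q)/\sqrt q$ is slowly varying, so \eqref{eq:rvpsi} turns the right side of \eqref{eq:sqrtgeneral} into $(1+o(1))\sqrt{2/(\alpha+1)}\,s\kappa(\varphi(s))$.
\end{proof}

\subsection{Steps in a stable domain of attraction (Theorem~\ref{thm:stable}(iii))}

We now pass to the limit in Lemma~\ref{lem:factor}, with $(M_*,I_*)$ as in Lemma~\ref{lem:MI}. By \eqref{eq:rvpsi}, $\Lambda_s$ converges uniformly as $s\to0$ to the $1$-Lipschitz function
\[
\Lambda(z)=z+(1-z)^\alpha/\alpha.
\]

\begin{lem}\label{lem:unique}
At most one measurable function $h:[0,\infty)\to[0,1]$ satisfies
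\begin{equation}\label{eq:limit}
h(r)=\E\bigl[\Lambda\bigl(h(r-M_*+I_*)\bigr);\,M_*\le r\bigr],\qquad r\ge0.
\end{equation}
\end{lem}

\begin{proof}
The absolute difference $d$ of two solutions satisfies $d(r)\le\E[d(r-M_*+I_*);M_*\le r]$. Iterating gives $d(r)\le\P(\sup_nR_n\le r)$, where $R$ is a random walk with steps distributed as $M_*-I_*$.

Now $R_n$ has the law of $(\mathcal E_1+\dots+\mathcal E_n)^{1/\gamma}Y_1$, with independent standard exponentials $\mathcal E_j$. Hence $\P(R_n>r)\to\rho$ for every $r$, and $\P(\sup_nR_n=\infty)\ge\rho>0$. By the Hewitt--Savage law this probability is $1$, so $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}(iii)]
By Helly's theorem, every sequence $s\to0$ has a subsequence along which $h_s(a(q)\,\cdot)$ converges to a nondecreasing right-continuous function $h$ at the continuity points of $h$. Lemma~\ref{lem:factor} gives
\[
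h_s(r)=\E\bigl[\Lambda_s(h_s(r-M+I));\,M\le r\bigr]+O(q),\qquad y_s(0)=\E\bigl[\Lambda_s(h_s(I))\bigr]+O(q).
\]
Realize the convergence in Lemma~\ref{lem:MI} almost surely. For fixed $r>0$, almost surely $M_*\ne r$ and $h$ is continuous at $r-M_*+I_*$. By dominated convergence, \eqref{eq:limit} holds at every continuity point $r>0$ of $h$. It then holds at every $r\ge0$, since both sides are right-continuous.

By Lemma~\ref{lem:unique}, $h$ does not depend on the subsequence. The same argument gives $y_s(0)\to\E[\Lambda(h(I_*))]$. Since $\kappa(q)\sim\alpha^\rho\kappa(\varphi(s))$, Lemma~\ref{lem:factor} yields the claimed asymptotic with
\begin{equation}\label{eq:C}
C=\alpha^\rho\,\E\bigl[\Lambda(h(I_*))\bigr],\qquad h\text{ the solution of \eqref{eq:limit}}.
\end{equation}
The pair $(\gamma,\rho)$ determines $Y$ up to a positive factor, which does not affect $C$. We have $C\ge\alpha^\rho\Lambda(0)=\alpha^{\rho-1}$, and $C\le1$ by Theorem~\ref{thm:universal}.

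If $\rho=\frac12$, then $Y$ is symmetric and $\delta(q)\to0$. The value of $C$ follows from \eqref{eq:sqrtgeneral}, as in case (ii).

If $\rho=1/\gamma$, then $Y$ has no positive jumps, and we may normalize it by $\E[e^{\lambda Y_1}]=e^{\lambda^\gamma}$. Then $M_*$ is standard exponential and $\E[e^{-\lambda I_*}]=(1-\lambda)/(1-\lambda^\gamma)$, see \cite[Section VII.1]{Bertoin}. Define $b>0$ by $b^\gamma=\Gamma(\zeta)/(\alpha\Gamma(\zeta+\gamma))$, let $B/b$ have the Gamma law of shape $\zeta$, and set
\[
h(r)=1-(1+br)^{-\zeta}=1-\E[e^{-rB}].
\]
Since $\zeta+\gamma=\alpha\zeta$, we have $\E[B^\gamma e^{-rB}]=(1-h(r))^\alpha/\alpha$. Therefore $1-\Lambda(h(r))=\E[(1-B^\gamma)e^{-rB}]$, and
\[
\E[\Lambda(h(r+I_*))]=1-\E[(1-B)e^{-rB}]=h(r)+h'(r).
\]
As $h(0)=0$, we have $\int_0^re^{-m}(h+h')(r-m)\dd m=h(r)$. So $h$ solves \eqref{eq:limit}, and $C=\alpha^{1/\gamma}h'(0)=\alpha^{1/\gamma}\zeta b$, which is the stated value.

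In all three cases of the theorem, $\psi_\nu$ is $(1+\rho(\alpha-1))$-varying. This proves its last assertion.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The converse for skip-free steps (Theorem~\ref{thm:converse})}

The tail of $\max W$ satisfies two recursions, one involving $\mu$ and $\theta$ and the other involving $\nu$. Both appear in \cite{AM}, where they lead from $\theta$ to $\nu$. We use them in the opposite direction, with a Tauberian argument.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Suppose that $\theta$ is attracted to a $\gamma$-stable law. As $\theta$ is centered and bounded above, $X_n/a_n$ converges to a centered stable law without positive jumps. So Theorem~\ref{thm:stable}(iii) applies with $\rho=1/\gamma$.

Conversely, assume that $\nu\in\dom(\beta)$, where $\beta=1+1/\zeta$ and $\zeta=\gamma/(\alpha-1)$. For $n\in\Z$ put $Q(n)=\P(\max W\ge n)$. The height of $S$ is $\max W$, so decomposing $S$ and $T$ at their roots gives, for $n\ge1$,
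\[
Q(n-1)-Q(n)=\psi_\nu(Q(n-1)),\qquad\E[Q(n-J)]-Q(n)=\psi\bigl(\E[Q(n-J)]\bigr).
\]
By Slack's theorem \cite{Slack}, the tail of the height of a Bienaymé tree with offspring law in $\dom(\beta)$ has index $-1/(\beta-1)$. Thus $Q$ is $(-\zeta)$-varying. By the first recursion and the mean value theorem,
\[
D(n):=Q(n-1)-2Q(n)+Q(n+1)\sim\psi_\nu'(Q(n))\,\psi_\nu(Q(n)),
\]
so $D$ is $(-\zeta-2)$-varying. Since $Q(n)\le\E[Q(n-J)]\le Q(n-1)$, the second recursion shows that $\E[Q(n-J)]-Q(n)$ is $(-\alpha\zeta)$-varying.

For every integer $j\ge-1$,
\[
Q(n+j)-Q(n)-j\bigl(Q(n)-Q(n-1)\bigr)=\sum_{i\ge0}(j-i)_+D(n+i).
\]
Take $j=-J$ and average. With $m(i)=\E[(-J-i)_+]$, we find that
\begin{equation}\label{eq:mD}
n\mapsto\sum_{i\ge0}m(i)\frac{D(n+i)}{D(n)}\quad\text{has index }\zeta+2-\alpha\zeta=2-\gamma.
\end{equation}

We claim that this sum is equivalent to $\Sigma(n)=\sum_{i\ge0}m(i)(1+i/n)^{-\zeta-2}$. Put $U(x)=\sum_{0\le i\le x}m(i)$, so that $\Sigma(n)\ge2^{-\zeta-2}U(n)$. Fix an integer $K\ge1$. The terms with $i\le Kn$ in the two sums are uniformly equivalent. For large $n$, by Potter's bound and the monotonicity of $m$, the other terms contribute at most
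\[
2m(n)\sum_{i>Kn}(n/i)^2\le2nm(n)/K\le2U(n)/K
\]
to either sum. Letting $K\to\infty$ proves the claim.

Hence the monotone function $x\mapsto\int(x+z)^{-\zeta-2}\dd U(z)$ has index $-\zeta-\gamma$. By the Tauberian theorem for Stieltjes transforms, $U$ is $(2-\gamma)$-varying.

If $\gamma<2$, we apply the monotone density theorem to $U$ and then to $m(i)=\sum_{l\ge i}\P(-J>l)$. It follows that $\P(-J>l)$ is $(-\gamma)$-varying, so $\theta$ is attracted to a $\gamma$-stable law.

If $\gamma=2$, then $nm(n)\le2(U(n)-U(n/2))=o(U(n))$. Hence
\[
n\,\E[-J;-J>n]\le2n\,m(\lfloor n/2\rfloor)=o(U(n)).
\]
The sum $\sum_{i=0}^n(j-i)_+$ equals $j(j+1)/2$ for $-1\le j\le n$, and is at most $(n+1)j$ for $j>n$. Since $\E[J]=0$, we get $\E[J^2;|J|\le n]\sim2U(n)$. This is slowly varying, so $\theta$ is attracted to the Gaussian law.
\end{proof}

\subsection{Spitzer's condition is not sufficient (Theorem~\ref{thm:counter})}

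Fix $\mu\in\dom(\alpha)$ and $\rho\in(0,1)$, and put $\beta=1+\rho(\alpha-1)$. We build $\theta$ by adding very rare and very large jumps, of shape $\xi$, at a sparse sequence of scales. Call a real variable $\xi$ \emph{balanced} if it has no atoms and, for every $n\ge1$, the sum of $n$ independent copies of $\xi$ is positive with probability exactly $\rho$. Balanced jumps do not disturb \eqref{eq:spitzer}. They do affect $\psi_\nu$, through the quantity
\[
\Phi(\xi)=\E\bigl[\bar F(-\xi)^{1/\alpha};\,\xi<0\bigr],\qquad\bar F(x)=\P(\xi>x).
\]

\begin{lem}\label{lem:two}
There are balanced variables $\xi_1,\xi_2$ with $\Phi(\xi_1)\ne\Phi(\xi_2)$.
\end{lem}

\begin{proof}
\emph{The case $\rho\ne\frac12$.} We use the classical fact that scale mixtures of a strictly stable law are balanced. Let $\xi_1$ be a standard Cauchy variable shifted by $c=\tan(\pi(\rho-\frac12))$. Every convex combination of independent copies of $\xi_1$ has the law of $\xi_1$. So $\xi_1$ is balanced, and so is $\xi_2=e^{LV}\xi_1$, where $L>0$ and $V$ is an independent uniform variable on $(0,1)$. For $x>0$ and $z\in(0,1)$, we have $\P(\xi_2>e^{Lz}x)\to\rho(1-z)$ as $L\to\infty$. Hence
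\[
\Phi(\xi_2)\longrightarrow(1-\rho)\rho^{1/\alpha}\int_0^1z^{1/\alpha}\dd z.
\]

Now let $\bar F$ be the tail of $\xi_1$, and let $g$ be the density of $\bar F(-\xi_1)/\rho$ given $\xi_1<0$. Then
\[
\Phi(\xi_1)=(1-\rho)\rho^{1/\alpha}\int_0^1z^{1/\alpha}g(z)\dd z,\qquad
g\Bigl(\frac{\bar F(x)}\rho\Bigr)=\frac\rho{1-\rho}\cdot\frac{1+(x-c)^2}{1+(x+c)^2}\quad(x>0).
\]
Thus $g-1$ has at most two zeros in $(0,1)$. Balance for $n=2$ reads $\rho=\rho^2+2\rho(1-\rho)\int_0^1zg(z)\dd z$, so $g$ has mean $\frac12$. Therefore $g-1$ is orthogonal to all affine functions, and it must change sign exactly twice.

Let $\ell$ be the affine function that agrees with $z^{1/\alpha}$ at these two points. By strict concavity, $(z^{1/\alpha}-\ell(z))(g(z)-1)$ has a constant nonzero sign elsewhere. So $\int_0^1z^{1/\alpha}(g(z)-1)\dd z\ne0$, and any large $L$ will do.

\medskip
\emph{The case $\rho=\frac12$.} Let $F_0(x)=(1-\cos x)/(\pi x^2)$ be the Fejér density, and put
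\[
g_0(x)=\tfrac12F_0(x)+\tfrac14F_0(x-\pi)+\tfrac14F_0(x+\pi).
\]
This is a smooth even density, its characteristic function vanishes outside $[-1,1]$, and $g_0(x)\ge1/(2\pi(|x|+\pi)^2)$. Write $\bar G(x)=\int_x^\infty g_0$.

Let $\chi$ be a smooth real function with compact support in an interval $(z,2z)$, $z>1$, and put $\tilde\chi(\omega)=\chi(\omega)-\chi(\omega/2)$. The two terms have disjoint supports, so
\begin{equation}\label{eq:odd}
\int_0^\infty\tilde\chi(\omega)^n\frac{\mathrm d\omega}\omega=0\qquad\text{for all odd }n.
\end{equation}
The function $R(x)=\frac1\pi\int_0^\infty\tilde\chi(\omega)\cos(\omega x)\frac{\mathrm d\omega}\omega$ is an even Schwartz function with $R(0)=0$. For small $|\varepsilon|$, the function $g_0-\varepsilon R'$ is the density of a variable $\xi^\varepsilon$, whose tail is $\bar G+\varepsilon R$.

For $\omega>0$, the characteristic function of $\xi^\varepsilon$ is real if $\omega\le1$ and equals $i\varepsilon\tilde\chi(\omega)$ otherwise. By Fourier inversion, a sum of $n$ copies of $\xi^\varepsilon$ is positive with probability
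\[
\frac12+\frac1\pi\,\mathrm{Im}\bigl((i\varepsilon)^n\bigr)\int_0^\infty\tilde\chi(\omega)^n\frac{\mathrm d\omega}\omega .
\]
This equals $\frac12$ by \eqref{eq:odd}, so $\xi^\varepsilon$ is balanced.

We have $\Phi(\xi^\varepsilon)=\int_0^\infty(\bar G+\varepsilon R)^{1/\alpha}(g_0-\varepsilon R')$. Since $R/\bar G$ and $R'/g_0$ are bounded, we may differentiate under the integral. Put $K(x)=\bar G(|x|)^{1/\alpha-1}g_0(x)$, which is even, continuous and integrable, and let $\hat K(\omega)=\int_0^\infty K(x)\cos(\omega x)\dd x$. An integration by parts gives
\[
\frac{\mathrm d}{\mathrm d\varepsilon}\Phi(\xi^\varepsilon)\Big|_{\varepsilon=0}=\frac2\alpha\int_0^\infty K(x)R(x)\dd x=\frac2{\alpha\pi}\int_0^\infty\bigl(\hat K(\omega)-\hat K(2\omega)\bigr)\chi(\omega)\frac{\mathrm d\omega}\omega.
\]
Suppose this vanished for every $\chi$. Then $\hat K(\omega)=\hat K(2\omega)$ for $\omega>1$, so $\hat K=0$ on $(1,\infty)$ by the Riemann--Lebesgue lemma, and $K$ would be smooth. But $K$ is even, and its right derivative at $0$ is $(1-\frac1\alpha)2^{2-1/\alpha}g_0(0)^2>0$. So the derivative is nonzero for some $\chi$, and we take $\xi_1=\xi^0$ and $\xi_2=\xi^\varepsilon$ with $\varepsilon\neq0$ small.
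\end{proof}

Fix such $\xi_1,\xi_2$. Given $\lambda>1$, we measure the failure of regular variation at the point $s$ by
\[
\Delta(\theta,s)=\Bigl|\log\frac{\psi_\nu(\lambda s)}{\psi_\nu(s)}-\beta\log\lambda\Bigr|,
\]
where $\nu$ is associated with the step law $\theta$.

\begin{lem}\label{lem:perturb}
There are $t_1\ge2$, $\lambda>1$, $\varepsilon>0$ and $s_0\in(0,1/\lambda)$ with the following property. Let $s<s_0$, let $p=\varphi(s)/t_1$, and let $\theta$ be any law on $\Z$. Then, for some $i\in\{1,2\}$ and all large $a$,
\[
\theta_i^a:=(1-p)\theta+p\,\Law(\lfloor a\xi_i\rfloor)\quad\text{satisfies}\quad\Delta(\theta_i^a,s)>2\varepsilon.
\]
\end{lem}

\begin{proof}
In the first three steps, $s$ and $p$ are arbitrary subject to $q:=\psi'(s)\le\frac12$ and $0<p\le\varphi(s)$.

\medskip
\emph{Step 1: the limit $a\to\infty$.} Let $u_i^a$ and $u_i^*$ be the functions $u$ of Section~\ref{sec:halfline} for the step laws $\theta_i^a$ and $(1-p)\delta_0+p\Law(\xi_i)$. Put $b_i=\E[u_i^*(\xi_i)]/s\in[0,1]$. This number does not depend on $\theta$.

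Mark each edge of $T$ with probability $p$, and use the same marks and the same copies of $J$ and $\xi_i$ for all $a$. This couples the corresponding walks $W^a$ and $W^*$ so that $W^a/a\to W^*$. If the ancestral line of $\bu$ has no mark, then $W^a(\bu)$ does not depend on $a$. Otherwise $W^*(\bu)\ne0$ almost surely. So for fixed $x$, the sign of $x+W^a(\bu)$ is eventually constant, and $u_i(x)=\lim_au_i^a(x)$ exists because $T$ is finite. In the same way, $u_i^a(x+\lfloor az\rfloor)\to u_i^*(z)$ for $z\ne0$. Letting $a\to\infty$ in \eqref{eq:main} gives
\begin{equation}\label{eq:inner}
u_i=f\bigl((1-p)Pu_i+psb_i\bigr)\quad\text{on }(-\infty,0],
\end{equation}
where $P$ is the operator of $\theta$. Put $w_i=s-u_i$. Then $\ell_i(s):=w_i(0)$ is the limit of $\psi_\nu(s)$ for the step law $\theta_i^a$.

\medskip
\emph{Step 2: comparison of $\ell_1$ and $\ell_2$.} Define $p'$ by $1-p'=(1-p)(1-q)$, so that $p\le p'\le3\varphi(s)$. On $[0,s]$ we have $\psi(s)-q(s-z)\le\psi(z)\le qz$. So \eqref{eq:inner} gives
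\[
\psi(s)\le w_i-(1-p')Pw_i\le p's\quad\text{on }(-\infty,0].
\]
By Lemma~\ref{lem:linear}, $\frac13s\kappa(p')\le\ell_i(s)\le s\kappa(p')$.

Say $b_1\ge b_2$, and put $D=u_1-u_2$. On $(-\infty,0]$ we have $D=c\cdot\bigl((1-p)PD+ps(b_1-b_2)\bigr)$, where the function $c$ takes values in $[1-q,1]$. The supremum of the negative part of $D$ is thus at most $1-p$ times itself, so $D\ge0$. It follows that
\[
(1-p')PD+\tfrac12ps(b_1-b_2)\le D\le(1-p)PD+ps(b_1-b_2)\quad\text{on }(-\infty,0].
\]
By Lemma~\ref{lem:linear} and $\kappa(p)\le\kappa(p')$,
\[
\frac p{2p'}(b_1-b_2)\le\frac{D(0)}{s\kappa(p')}\le b_1-b_2.
\]
Combining this with the bounds on $\ell_i(s)$, we obtain
\begin{equation}\label{eq:logratio}
\frac p{6\varphi(s)}|b_1-b_2|\le\Bigl|\log\frac{\ell_1(s)}{\ell_2(s)}\Bigr|\le3|b_1-b_2|.
\end{equation}

\medskip
\emph{Step 3: the size of $b_1-b_2$.} Let $s,p\to0$ with $\varphi(s)/p\to t\in[1,\infty)$. Drop the index $i$ and put $\eta=u^*/s$. On $(-\infty,0]$, equation \eqref{eq:main} for $u^*$ reads
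\[
\psi(v^*(x))=ps\bigl(\E[\eta(x+\xi)]-\eta(x)\bigr),\qquad\text{where }|v^*-u^*|\le ps.
\]
By \eqref{eq:rvpsi}, uniformly in $x\le0$,
\[
t\,\eta(x)^\alpha=\bar F(-x)+\E[\eta(x+\xi);\,x+\xi\le0]-\eta(x)+o(1).
\]
The right side is at most $1+o(1)$, so $\eta\le t^{-1/\alpha}+o(1)$ on $(-\infty,0]$. Inserting this bound into the same equation gives $|t\eta(x)^\alpha-\bar F(-x)|\le t^{-1/\alpha}+o(1)$. Now $b=\rho+\E[\eta(\xi);\xi<0]$, and $|z^{1/\alpha}-z'^{1/\alpha}|\le|z-z'|^{1/\alpha}$ for $z,z'\geq0$. Hence
\[
\bigl|t^{1/\alpha}(b-\rho)-\Phi(\xi)\bigr|\le t^{-1/\alpha^2}+o(1).
\]
Let $d=|\Phi(\xi_1)-\Phi(\xi_2)|>0$, and choose $t_1\ge2$ with $t_1^{-1/\alpha^2}<d/4$. If $t\ge t_1$, then eventually
\begin{equation}\label{eq:b}
\tfrac12d\,t^{-1/\alpha}\le|b_1-b_2|\le\tfrac32d\,t^{-1/\alpha}.
\end{equation}

\medskip
\emph{Step 4: conclusion.} Define $\varepsilon$ by $8\varepsilon=\frac1{12}d\,t_1^{-1-1/\alpha}$, and choose $\lambda>1$ with $\frac92d(\lambda^{\alpha-1}t_1)^{-1/\alpha}\le2\varepsilon$. Let $p=\varphi(s)/t_1$. Apply \eqref{eq:logratio} and \eqref{eq:b} to the pair $(s,p)$, with $t=t_1$, and to the pair $(\lambda s,p)$, with $t=\lambda^{\alpha-1}t_1$. For $s$ below a threshold $s_0$ that does not depend on $\theta$, we get
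\[
\Bigl|\log\frac{\ell_1(s)}{\ell_2(s)}\Bigr|\ge8\varepsilon,\qquad\Bigl|\log\frac{\ell_1(\lambda s)}{\ell_2(\lambda s)}\Bigr|\le2\varepsilon.
\]
So the two numbers $\log(\ell_i(\lambda s)/\ell_i(s))$ differ by at least $6\varepsilon$. One of them is at distance at least $3\varepsilon$ from $\beta\log\lambda$, and Step 1 finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
If two step laws are within total variation distance $z$, then by coupling, the corresponding functions $\psi_\nu$ differ by at most $\E[1\wedge z|T|]$. Moreover $\psi_\nu\ge\psi/2$ for every step law, by Theorem~\ref{thm:universal} and \eqref{eq:atoms}. So for fixed $s$, the map $\theta\mapsto\Delta(\theta,s)$ is uniformly continuous in total variation.

We can therefore choose $s_0>s_1>s_2>\dots\to0$ such that the numbers $p_k=\varphi(s_k)/t_1$ have two properties for $k\ge1$. First, $p_{k+1}\le p_k/2$. Second, changing a step law by at most $2p_{k+1}$ in total variation changes $\Delta(\cdot,s_k)$ by at most $\varepsilon$. Put $N_k=k/p_{k+1}$.

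Start from $\theta_0=\delta_1$. Given $\theta_{k-1}$, let $i_k$ be the index supplied by Lemma~\ref{lem:perturb} at the point $s_k$, and set
\[
\theta_k=(1-p_k)\theta_{k-1}+p_k\Law(\lfloor a_k\xi_{i_k}\rfloor).
\]
We take $a_k$ so large that:
\begin{enumerate}[(a)]
\item $\Delta(\theta_k,s_k)>2\varepsilon$;
\item for all $1\le j\le n\le N_k$, the sum of $j$ copies of $\lfloor a_k\xi_{i_k}\rfloor$ and $n-j$ variables of law $\theta_{k-1}$, all independent, is positive with a probability within $1/k$ of $\rho$.
\end{enumerate}
Condition (b) can be met because $\xi_{i_k}$ is balanced and only finitely many sums are involved.

The laws $\theta_k$ converge in total variation to a law $\theta$ on $\Z$, at distance at most $2p_{k+1}$ from $\theta_k$. Hence $\Delta(\theta,s_k)>\varepsilon$ for all $k$, and $\psi_\nu$ is not $\beta$-varying.

It remains to check \eqref{eq:spitzer}. To sample a step of law $\theta$, take independent Bernoulli variables with parameters $p_k$. Define the \emph{level} of the step as the index of the last success, or $0$ if there is none. A step of level $k\ge1$ is a copy of $\lfloor a_k\xi_{i_k}\rfloor$, and a step of level $0$ equals $1$. Conditioned on having level less than $k$, a step has law $\theta_{k-1}$.

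Let $N_k<n\le N_{k+1}$. The first $n$ steps all have level at most $k$ with probability at most $(1-p_{k+1})^n\le e^{-k}$. Otherwise, condition on the highest level and on the set of steps that attain it, and apply (b) at that level. This gives
\[
|\P(X_n>0)-\rho|\le e^{-k}+1/k,
\]
so \eqref{eq:spitzer} holds. By Theorem~\ref{thm:universal}, $\psi_\nu$ is then within a factor $2$ of a $\beta$-varying function, so it cannot be regularly varying with any other index either.
\end{proof}

\appendix

\section{Regularly varying functions}\label{sec:rv}

A positive measurable function $g$ is $\beta$-varying at infinity if $g(\lambda x)/g(x)\to\lambda^\beta$ as $x\to\infty$, for all $\lambda>0$. The definition at $0$ is the same with $x\to0$. We use the following results from \cite{BGT}, and their analogues for sequences and at $0$.
\begin{itemize}
\item \emph{Uniform convergence and Potter's bound} (Theorems 1.5.2 and 1.5.6). The convergence is locally uniform in $\lambda\in(0,\infty)$. For each $\varepsilon>0$, we have $g(\lambda x)/g(x)\le2\lambda^{\beta+\varepsilon}$ for all large $x$ and all $\lambda\ge1$.
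\item \emph{Karamata's theorem and the monotone density theorem} (Sections 1.5.6 and 1.7.3). Let $g$ be positive and monotone. Put $G(x)=\int_0^xg$ if $\beta>0$, and $G(x)=\int_x^\infty g$ if $\beta<0$, and assume that $G$ is finite. Then $G$ is $\beta$-varying if and only if $g$ is $(\beta-1)$-varying, and in that case $xg(x)\sim|\beta|G(x)$.
\item \emph{Tauberian theorem for Stieltjes transforms} (Theorem 1.7.4). Let $U$ be nondecreasing with $U(0-)=0$, and let $0<\sigma\le r$. If $x\mapsto\int_{[0,\infty)}(x+z)^{-r}\dd U(z)$ is $(-\sigma)$-varying at infinity, then $U$ is $(r-\sigma)$-varying.
\end{itemize}

\end{document}
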